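\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\Hv}{\mathcal{H}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Km}{K_{\min}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}
\def\<{\langle}
\def\>{\rangle}
\def\n{\nabla}
\def\a{\alpha}
\def\e{\varepsilon}
\def\g{\gamma}
\def\k{\kappa}
\newcommand\blfootnote[1]{\begingroup
\renewcommand\thefootnote{}\footnote{#1}
\addtocounter{footnote}{-1}
\endgroup}
\begin{document}

\title{A sphere theorem for submanifolds\\ with the Veronese constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Itoh, a compact minimal submanifold $M^n$ of a unit
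sphere with sectional curvature $K\geq n/(2n+2)$ is totally geodesic
or a Veronese submanifold. We remove the assumption of minimality.
There is an absolute constant $\Lambda$ such that, if the length $H$
of the mean curvature vector satisfies
$K\geq n/(2n+2)+\Lambda\min\{nH^2,H+H^2\}$, then $M^n$ is homeomorphic
to a sphere or is the Veronese embedding of the real projective space.
The term $n/(2n+2)$ is optimal for every $n\geq2$, and $\Lambda$
depends neither on the dimension nor on the codimension. The main tool
is an inequality of Simons type that contains no derivative of the mean
curvature. We also prove sphere theorems with explicit dimension-free
constants, one of which applies in Euclidean space.
\end{abstract}
\blfootnote{\textup{2020} \textit{Mathematics Subject
Classification}: 53C20, 53C24, 53C40.}
\blfootnote{\textit{Key words}: Sphere theorem, sectional and mean
curvature, Veronese embedding, Gauss map, Simons inequality, geodesic
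flow.}

\section{Introduction}

Let $f\colon M^n\to\Q_c^{n+m}$, $n\geq2$, be an isometric immersion of
a compact connected Riemannian manifold into the simply connected space
form of curvature $c\geq0$. We write $\a$ for its second fundamental
form, $\Hv=(1/n)\tr\a$ for its mean curvature vector, and $H=|\Hv|$.
The least sectional curvature of $M^n$ at $x$ is denoted by $\Km(x)$,
and $\mu$ is the volume measure normalized to have total mass one.
We ask which lower bounds for $\Km$ in terms of $c$ and $H$ force
$M^n$ to be a sphere.

For minimal submanifolds the threshold is known. Set
$$
\k_n=\frac{n}{2(n+1)}.
$$
The Veronese embedding of $\R P^n$ into a sphere of curvature $c$ is
minimal and has constant curvature $\k_nc$. Building on work of Simons
\cite{Si} and Yau \cite{Y}, Itoh \cite{I1,I2} showed that it and its
double cover are the only minimal immersions with $\Km\geq\k_nc$ that
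are not totally geodesic. This extends to parallel mean curvature, with
$c+H^2$ in place of $c$; see \cite{GX1}. Gu and Xu \cite{GX1}
conjectured that, in any codimension and with no condition on $\Hv$,
the inequality
\begin{equation}\label{conj}
\Km>\k_n(c+H^2)
\end{equation}
makes the mean curvature flow converge to a round point. In particular,
$M^n$ should be a sphere.

The known results that place no condition on $\Hv$ move away from
\eqref{conj} as $n$ grows. The sphere theorem of \cite{GX3} requires
$\Km>\frac{n-2}{n+2}c+\frac{n^2}{8(n+2)}H^2$. The results under Ricci
pinching \cite{DV,XG} and under scalar curvature pinching
\cite{GX2,LMP} apply when $\Km>\delta_n(c+H^2)$, with $\delta_n\to1$.
Vlachos \cite{V} settled the oriented four-dimensional case, and proved
for $n\geq5$ that an oriented $M^n$ is homeomorphic to $\Sf^n$ if
\begin{equation}\label{V}
\Km\geq\frac c2+\frac n8H^2.
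\end{equation}
The Gauss equation gives $\Km\leq c+H^2$. Hence, for $n>8$, condition
\eqref{V} forces $H^2\leq4c/(n-8)$, and it never holds in Euclidean
space.

Our main result reaches the Veronese constant in every dimension, and
its dependence on $H$ is uniform in $n$.

\begin{theorem}\label{thm1}
There is an absolute constant $\Lambda$ with the following property.
Let $f\colon M^n\to\Q_c^{n+m}$, $n\geq2$, $c>0$, be an isometric
immersion of a compact manifold such that
\begin{equation}\label{*}
\Km\geq\frac{n}{2(n+1)}\,c+\Lambda\min\big\{nH^2,\ \sqrt c\,H+H^2\big\}
\tag{$\ast$}
\end{equation}
at every point. Then one of the following holds:
\vspace{1ex}

\noindent $(i)$ $M^n$ is homeomorphic to $\Sf^n$.
\vspace{1ex}

\noindent $(ii)$ $M^n$ is isometric to $\R P^n$ with constant curvature
$\k_nc$, and $f$ is the Veronese embedding followed by a totally
geodesic inclusion.
\vspace{1ex}

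\noindent The same is true if $\Km\geq\k_nc$ everywhere and \eqref{*}
holds only after integration over $M^n$.
\end{theorem}

Orientability is not assumed. The coefficient of $c$ cannot be lowered
for any $n$, whatever the value of $\Lambda$, because all small
perturbations of the Veronese embedding would then be admitted. The
first entry of the minimum gives a condition of the form \eqref{V}, with
the optimal coefficient of $c$. The second removes the factor $n$, so
that $H/\sqrt c$ may be as large as a fixed constant in all dimensions.
For instance, for every $\delta>0$ the condition
$$
\Km\geq(\k_n+\delta)c+\Big(\Lambda+\frac{\Lambda^2}{4\delta}\Big)H^2
$$
implies \eqref{*}, and so implies that $M^n$ is a topological sphere.

With a larger coefficient of $c$ we obtain explicit constants, and also
a result for Euclidean submanifolds.

\begin{theorem}\label{thm2}
Let $f\colon M^n\to\Q_c^{n+m}$, $n\geq2$, $c\geq0$, be an isometric
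immersion of a compact manifold. Then $M^n$ is homeomorphic to $\Sf^n$
in each of the following cases:
\vspace{1ex}

\noindent $(i)$ $c>0$ and $\Km\geq\frac34c+\frac32H^2$ at every point.
\vspace{1ex}

\noindent $(ii)$ $\Km\geq\frac56\int_M(c+H^2)\,d\mu$ at every point.
\end{theorem}

In part $(ii)$ the constant $5/6$ cannot be replaced by $\k_n$, which
tends to $1/2$. These theorems do not settle the conjecture of Gu and
Xu. The term in $H$ in \eqref{*} is larger than in \eqref{conj}, the
Euclidean statement compares $\Km$ with an average of $H^2$, and we
obtain homeomorphisms only. Also, since $\Lambda$ is large, Theorem
\ref{thm1} does not contain the results of \cite{V}.

The proof in \cite{V} for $n\geq5$ rests on the nonexistence of stable
currents \cite{LS}. That pointwise criterion is not available under
\eqref{*}, as we show in the last section. We prove instead that the
diameter of $M^n$ is large enough for the theorem of Grove and Shiohama
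\cite{GS} to apply. An argument with the geodesic flow bounds the
diameter from below in terms of the $L^2$ norm of $\a$, and this already
gives Theorem \ref{thm2}.

For Theorem \ref{thm1} we must show that this norm is small. For minimal
submanifolds this comes from Simons' identity, but in general that
identity contains the term $n^2|\n^\perp\Hv|^2$, about which \eqref{*}
says nothing. Moreover, $\a$ can be of size $nH$ in a few directions. We
discard those directions and regularize the Gauss map with the resolvent
of the Laplacian. The result is a tensor close to $\a$ that satisfies the
equations of a minimal submanifold up to errors involving $H$ but not
its derivatives. The algebra then applied to this tensor is Yau's
parameter method \cite{Y} combined with Itoh's matrix inequality
\cite{I1,I2}, for which we supply remainder terms. The idea of removing
a derivative by solving an auxiliary elliptic equation also appears in
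\cite{DLT}.

\section{Background}

\subsection{Notation and the Weitzenb\"ock formula}

The letter $C$ denotes positive absolute constants, whose value may
change from line to line. For a linear map, $|\cdot|$, $\|\cdot\|$ and
$\|\cdot\|_1$ are the Hilbert--Schmidt, operator and trace norms. For a
family $x=(x_1,\dots,x_n)$ of linear maps between two Euclidean spaces
we use the norms
$$
|x|^2=\sum_i|x_i|^2,\qquad
\|x\|_*^2=\max\Big\{\Big\|\sum_ix_i^*x_i\Big\|,\
\Big\|\sum_ix_ix_i^*\Big\|\Big\}.
$$

\begin{lemma}\label{contr}
$(i)$ Both $\big(\sum_{i,k}|x_iy_k|^2\big)^{1/2}$ and
$\big|\sum_ix_iy_i\big|$ are bounded by $\|x\|_*|y|$ and by
$|x|\,\|y\|_*$.
\vspace{1ex}

\noindent $(ii)$ Consider the trace of a product of members of four
families, two with index $i$ and two with index $k$, summed over $i$ and
$k$. Its absolute value is at most the product of the norms
$\|\cdot\|_*$ of any two of the families and the norms $|\cdot|$ of the
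other two.
\end{lemma}
\proof
We have $\sum_{i,k}|x_iy_k|^2=\tr\big((\sum x_i^*x_i)(\sum
y_ky_k^*)\big)$, and $\sum x_iy_i$ is the product of a row and a column
of operators. This gives $(i)$. For $(ii)$, cut the cyclic product into
two pairs of neighbouring factors, each containing one of the two chosen
families. Either both pairs carry the indices $i$ and $k$, or each pair
carries a repeated index. Now use the Cauchy--Schwarz inequality and
$(i)$.\qed
\vspace{1ex}

Suppose that $c=1$. Let $\{e_i\}$ and $\{\xi_a\}$ be orthonormal tangent
and normal frames, and let $A_a$ be the shape operator of $\xi_a$. By the
Gauss equation,
\begin{equation}\label{ric}
\Ric=(n-1)I+nA_\Hv-T,\qquad\text{where } T=\sum_aA_a^2.
\end{equation}
A bilinear form $\g\colon TM\times TM\to N_fM$, not necessarily
symmetric, is identified with the family
$\g_i=\g(e_i,\cdot)\colon TM\to N_fM$. We write $\g^t(X,Y)=\g(Y,X)$, and
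$B\g=\g(B\,\cdot,\cdot)$ for a symmetric endomorphism $B$. Integration by
parts gives, for $\g$ of class $W^{1,2}$,
\begin{equation}\label{weitz}
\int_M\big(|\n\g|^2+\<W\g,\g\>\big)d\mu
=\int_M\Big(\frac12\sum_{i,k}|\n_k\g_i-\n_i\g_k|^2
+\Big|\sum_i\n_i\g_i\Big|^2\Big)d\mu,
\end{equation}
where $(W\g)_i=\sum_k([\n_k,\n_i]\g)_k$ is the curvature term. By the
Gauss and Ricci equations,
\begin{equation}\label{W}
\<W\g,\g\>=\<\Ric\,\g,\g\>+\<\g^t,\g\>-|\tr\g|^2
+\<\mathcal R(\a,\a)\g,\g\>,
\end{equation}
where
$$
(\mathcal R(x,y)\g)_i=\sum_k\big((x_ky_i^*-x_iy_k^*)\g_k
-\g_k(x_k^*y_i-x_i^*y_k)\big).
$$
The operator $\mathcal R(x,x)$ is self-adjoint, and Lemma \ref{contr}
$(ii)$ applies to each term of $\<\mathcal R(x,y)\g,\tilde\g\>$.

\subsection{Known results}

\begin{theorem}[\cite{GS}]\label{gs}
A compact Riemannian manifold with sectional curvature at least $\k>0$
and diameter greater than $\pi/(2\sqrt\k)$ is homeomorphic to a sphere.
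\end{theorem}

\begin{theorem}[\cite{I1,I2}]\label{itoh}
A compact oriented minimal submanifold $M^n$ of a unit sphere with
$\Km\geq\k_n$ is totally geodesic or a Veronese submanifold.
\end{theorem}

We also use the following gradient estimate for the heat semigroup
\cite[Theorem 4.7.2]{BGL}. On a compact manifold with $\Ric\geq0$, every
bounded measurable function $u$ satisfies
\begin{equation}\label{heat}
2s\,|\n e^{s\Delta}u|^2\leq e^{s\Delta}(u^2),\qquad s>0.
\end{equation}
Summing over components, the same holds for vector-valued $u$.

\section{The diameter and the proof of Theorem \ref{thm2}}

Let $\tau$ be the scalar curvature, and define $\omega>0$ by
\begin{equation}\label{omega}
\omega^2=c+\int_M\frac{2|\a|^2+n^2H^2}{n(n+2)}\,d\mu
=\int_M\frac{3n^2(c+H^2)-2\tau}{n(n+2)}\,d\mu.
\end{equation}
The two expressions agree by the Gauss equation. Regard $f$ as an
immersion into a Euclidean space $\R^N$, through the standard inclusion
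if $c>0$. Then $\omega^2$ is the mean value of $c+|\a(v,v)|^2$ over all
unit tangent vectors $v$, that is, the mean square curvature in $\R^N$ of
the geodesics of $M^n$. This average was used by Petrunin \cite{P}. The
counterpart of the next result with the maximal normal curvature in place
of $\omega$ is in \cite{Me}.

\begin{proposition}\label{diam}
There are $p,q\in M^n$ with $|f(p)-f(q)|\geq2/\omega$ in $\R^N$. Hence
$\diam M\geq2/\omega$, and if $c=1$ then
$\diam M\geq\arccos(1-2/\omega^2)$.
\end{proposition}
\proof
The geodesic flow preserves the normalized Liouville measure of the unit
tangent bundle $UM$. It therefore defines a unitary group $\mathcal U_s$
on $L^2(UM;\mathbb C^N)$, with generator $X$. Let $F$ be the lift of $f$
to $UM$. Then $XF(v)=f_*v$, so $\|XF\|_{L^2}=1$, and
$\|X^2F\|_{L^2}=\omega$. The spectral measure $\nu$ of $XF$ is thus a
probability measure on $\R$ with $\int\lambda^2d\nu=\omega^2$, and
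$$
\|\mathcal U_sF-F\|_{L^2}^2
=\Big\|\int_0^s\mathcal U_rXF\,dr\Big\|_{L^2}^2
=\int_\R\frac{4\sin^2(s\lambda/2)}{\lambda^2}\,d\nu(\lambda).
$$
We have $|\cos(\pi z/2)|\leq|1-z^2|$ for all real $z$. This is trivial
if $z^2\geq2$, and otherwise it follows from the product formula
$\cos(\pi z/2)=\prod_{k\geq1}\big(1-z^2/(2k-1)^2\big)$. Equivalently,
$\sin^2(\pi z/2)\geq z^2(2-z^2)$. Taking $s=\pi/\omega$ and
$z=\lambda/\omega$, we obtain
$$
\|\mathcal U_{\pi/\omega}F-F\|_{L^2}^2\geq\frac4{\omega^2}
\int_\R\Big(2-\frac{\lambda^2}{\omega^2}\Big)d\nu=\frac4{\omega^2}.
$$
So the endpoints $p,q$ of some geodesic of length $\pi/\omega$ have the
required property. Their distance in $M^n$ is at least the distance of
their images in $\Q_c^{n+m}$.\qed
\vspace{1ex}

\noindent\emph{Proof of Theorem \ref{thm2}.}
$(i)$ We may assume that $c=1$. From
$\frac34+\frac32H^2\leq\Km\leq1+H^2$ we get $H^2\leq1/2$. Since
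$\tau\geq n(n-1)\Km$, formula \eqref{omega} gives
$$
\omega^2\leq\int_M\frac{\frac32(n+1)+3H^2}{n+2}\,d\mu\leq\frac32.
$$
By Proposition \ref{diam}, $\diam M\geq\arccos(-1/3)>\pi/\sqrt3$.
Theorem \ref{gs} applies with $\k=3/4$.
\vspace{1ex}

$(ii)$ The number $\k=\frac56\int_M(c+H^2)d\mu$ is positive, because
Euclidean space has no compact minimal submanifolds. By \eqref{omega},
$$
\omega^2\leq\frac{\frac{18}5n-2(n-1)}{n+2}\,\k<\frac85\,\k
<\frac{16}{\pi^2}\,\k.
$$
Hence $\diam M\geq2/\omega>\pi/(2\sqrt\k)$, and Theorem \ref{gs}
applies.\qed

\section{An integral inequality of Simons type}

In this section $c=1$, the manifold $M^n$ is compact, and
$\Km\geq\k_n$ everywhere. We put
$$
\k=\min\{\Km,1\},\qquad\psi=\min\{nH^2,\,H+H^2\},\qquad\rho=\frac{|\a|}{n},
$$
and $\bar\rho=\int_M\rho\,d\mu$. Note that $H^2\leq\psi$ and
$0\leq\k-\k_n\leq1$. Our goal is the following inequality.

\begin{proposition}\label{main}
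There is an absolute constant $C_1$ such that
$$
\int_M\big((\rho-\bar\rho)^2+(\k-\k_n)\rho^2\big)d\mu
\leq C_1\int_M\psi\,d\mu.
$$
\end{proposition}

\subsection{Pointwise estimates}

Fix a point of $M^n$. Let $U$ be the sum of the eigenspaces of $A_\Hv$
with eigenvalue greater than $1$, and let $\Pi_0$ be the orthogonal
projection of the tangent space onto $Q=U^\perp$. Define
$$
\a'=\a(\Pi_0\,\cdot,\Pi_0\,\cdot),\qquad\a''=\a-\a',
$$
with components $A_a'=\Pi_0A_a\Pi_0$ and $A_a''=A_a-A_a'$. These are
bounded measurable tensors on $M^n$. Put $T'=\sum_aA_a'^2$. For a
symmetric endomorphism $Z$ put
$$
S(Z)=\sum_b\<A_b',Z\>A_b',\qquad D(Z)=\sum_b[A_b',[A_b',Z]].
$$
Both $S$ and $D$ are self-adjoint and nonnegative. On the space of
symmetric endomorphisms $Z=\Pi_0Z\Pi_0$ of $Q$, define the self-adjoint
operator
$$
L(Z)=n(1-\k)Z+\frac n2(A_\Hv Z+ZA_\Hv)-S(Z)-\frac12D(Z).
$$

\begin{lemma}\label{trunc}
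The following assertions hold:
\vspace{1ex}

\noindent $(i)$ $\sigma:=\tr(A_\Hv|_U)\leq2nH^2$, $|\a''|^2\leq8n^2H^2$
and $|\tr\a'|\leq3nH$.
\vspace{1ex}

\noindent $(ii)$ $0\leq L\leq2n$, $\|S\|\leq2n$ and $\|T'\|\leq2n$. In
particular, $\|\a'\|_*^2\leq2n$ and $|A_\Hv\Pi_0|^2\leq2nH^2$.
\end{lemma}
\proof
$(i)$ Let $p=\dim U$ and $\zeta=\tr(\a|_{U\times U})$, so that
$p\leq\sigma=\<\zeta,\Hv\>$. Sum the Gauss equation over the planes
spanned by a vector of an orthonormal basis of $U$ and a vector of an
orthonormal basis of $Q$. Since the curvature is nonnegative,
$$
0\leq p(n-p)+\<\zeta,n\Hv-\zeta\>.
$$
Thus $|\zeta|^2\leq2n\sigma$. Together with $\sigma\leq|\zeta|H$ this
gives $\sigma\leq2nH^2$ and $|\zeta|\leq2nH$, whence
$|\tr\a'|\leq3nH$. By \eqref{ric} we have $T\leq(n-1)I+nA_\Hv$, so
$$
|\a''|^2\leq2\tr\big(T(I-\Pi_0)\big)\leq2(np+n\sigma)\leq8n^2H^2.
$$

$(ii)$ Since $A_\Hv\leq1$ on $Q$, we have
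$T'\leq\Pi_0T\Pi_0\leq2n$ and $L\leq2n$. Let $Z=\Pi_0Z\Pi_0$ have
eigenvalues $z_1,\dots,z_n$, and let $K_{ij}$ be the sectional curvatures
in a basis of eigenvectors. The Gauss equation gives
\begin{align*}
\sum_{i<j}K_{ij}(z_i-z_j)^2={}&n|Z|^2-(\tr Z)^2+n\tr(A_\Hv Z^2)
-\sum_a\<A_a,Z\>^2\\
&-\tr(TZ^2)+\sum_a\tr(A_aZA_aZ).
\end{align*}
The left side is at least $\k(n|Z|^2-(\tr Z)^2)$. In the two sums over
$a$ we may replace $A_a$ by $A_a'$, and $\tr(TZ^2)\geq\tr(T'Z^2)$.
Therefore $\<L(Z),Z\>\geq(1-\k)(\tr Z)^2\geq0$. From $L\geq0$ and
$D\geq0$ we get $S\leq2n$. Finally, $\sum\a_i'^*\a_i'=T'$ and
$\|\sum\a_i'\a_i'^*\|=\|S\|$, and $|\Pi_0A_\xi\Pi_0|^2\leq\|S\|\,|\xi|^2$
for every normal vector $\xi$.\qed
\vspace{1ex}

Let $Y$ be the symmetric tensor with components
$Y_a=S(A_a')-\frac1nD(A_a')$, and put $\mathcal I=\<Y,\a'\>$. Itoh's
inequality says that $\mathcal I\geq0$. We need the following refinement.

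\begin{lemma}\label{itohrem}
We have $|Y|^2\leq8n\,\mathcal I$, and the traceless part of $T'$
satisfies $|(T')^\circ|^2\leq(n+1)\mathcal I$.
\end{lemma}
\proof
The statement is unaffected by an orthogonal change of the normal frame
and by adding or removing zero matrices. So we may assume that
$A_a'=\sqrt{\lambda_a}E_a$, where $\{E_a\}$ is an orthonormal basis of
the symmetric $n\times n$ matrices and $0\leq\lambda_a\leq2n$ are the
eigenvalues of $S$. For any such basis and any symmetric $Z$,
\begin{equation}\label{cas}
\sum_bE_b^2=\frac{n+1}2I,\qquad\sum_b[E_b,[E_b,Z]]=nZ-(\tr Z)I.
\end{equation}
It follows that
$$
nY_a=\sqrt{\lambda_a}\Big(\lambda_a(\tr E_a)I
+\sum_b(\lambda_a-\lambda_b)[E_b,[E_b,E_a]]\Big).
$$
With $c_{ab}=|[E_a,E_b]|^2$, this gives
\begin{equation}\label{Iform}
n\,\mathcal I=\sum_a\lambda_a^2(\tr E_a)^2
+\frac12\sum_{a,b}c_{ab}(\lambda_a-\lambda_b)^2.
\end{equation}
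By \eqref{cas} we have $\sum_b|[E_b,Z]|^2\leq n|Z|^2$. By duality,
$\big|\sum_bs_b[E_b,[E_b,E_a]]\big|^2\leq n\sum_bs_b^2c_{ab}$ for any real
numbers $s_b$. Hence
$$
n^2|Y|^2\leq4n^2\Big(\sum_a\lambda_a^2(\tr E_a)^2
+\sum_{a,b}c_{ab}(\lambda_a-\lambda_b)^2\Big)\leq8n^3\mathcal I.
$$

For a skew-symmetric $X$, the numbers $x_{ab}=\<[X,E_b],E_a\>$ satisfy
$x_{ab}=-x_{ba}$. Since $T'=\sum\lambda_bE_b^2$, we obtain
$[X,T']=\sum_{a,b}x_{ab}(\lambda_b-\lambda_a)E_aE_b$. By \eqref{cas} and
Lemma \ref{contr} $(i)$,
$$
|[X,T']|^2\leq\frac{n+1}2\sum_{a,b}x_{ab}^2(\lambda_a-\lambda_b)^2.
$$
Sum over an orthonormal basis of skew-symmetric matrices $X$. The left
side becomes $n|(T')^\circ|^2$ and $x_{ab}^2$ becomes $c_{ab}$, so the
second assertion follows from \eqref{Iform}.\qed
\vspace{1ex}

We now estimate the curvature term on tensors near $\a'$.

\begin{lemma}\label{point}
Let $\g=\a'+\e$ be a bilinear form with values in the normal space such
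that $\|\e\|_*\leq27\sqrt n$. Then
$$
\<W\g,\g\>\geq\frac n2(\k-\k_n)|\a'|^2-C\big(n|\e|^2+n^3\psi\big).
$$
\end{lemma}
\proof
Put $\Xi=n|\e|^2+n^3H^2$ and $t=\tr(A_\Hv T')$. Let $w$ be the symmetric
tensor with components
$$
w_a=nA_a'-S(A_a')-D(A_a').
$$

\noindent\emph{Step 1.} We claim that
\begin{equation}\label{step1}
\<W\g,\g\>\geq\<w,\a'+2\e\>+nt-C\,\Xi.
\end{equation}
We treat the terms of \eqref{W} in turn.

Let $R'=(n-1)I-T'$, and let $\hat R$ be obtained from $\Ric$ by replacing
each eigenvalue $r$ with $\min\{r,2n\}$. By \eqref{ric},
\begin{equation}\label{ricup}
\Ric\leq2nI+nA_\Hv(I-\Pi_0).
\end{equation}
Hence $\Ric-\hat R$ is nonnegative and has trace at most
$n\sigma\leq2n^2H^2$. We have $\hat R-R'=X_1+X_2$, where
\begin{align*}
X_1&=nA_\Hv\Pi_0-\sum_a(A_a'A_a''+A_a''A_a'),\\
X_2&=nA_\Hv(I-\Pi_0)-\sum_aA_a''^2-(\Ric-\hat R).
\end{align*}
Lemmas \ref{contr} and \ref{trunc} give $|X_1|\leq Cn^{3/2}H$ and
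$\|X_2\|_1\leq Cn^2H^2$. Since $\|\hat R-R'\|\leq4n$,
$$
|\hat R-R'|^2\leq|\hat R-R'|\,|X_1|+4n\|X_2\|_1.
$$
Thus $|\hat R-R'|\leq Cn^{3/2}H$, and so $|(\hat R-R')\a'|\leq Cn^2H$.
Moreover, $\Pi_0A_a''\Pi_0=0$ implies that
$$
\tr(\Ric\,T')=\tr(R'T')+nt-\sum_a\tr(A_a''^2T').
$$
Using $\Ric\geq\hat R\geq0$ and $\|T'\|\leq2n$, we conclude that
$$
\<\Ric\,\g,\g\>\geq\tr(\hat RT')+2\<\hat R\a',\e\>
\geq\<R'\a',\a'+2\e\>+nt-C\,\Xi.
$$

Next, $|\tr\g|\leq3nH+\sqrt n\,|\e|$, and therefore
$$
\<\g^t,\g\>-|\tr\g|^2\geq\<\a',\a'+2\e\>-C\,\Xi.
$$

Finally, expand $\<\mathcal R(\a'+\a'',\a'+\a'')(\a'+\e),\a'+\e\>$. A term
with one factor $\a''$ and three factors $\a'$ vanishes, because both
tangent indices of $\a''$ are then contracted with vectors of $Q$. A term
with at least two factors from $\{\a'',\e\}$ is at most
$Cn(|\a''|^2+|\e|^2)\leq C\,\Xi$ in absolute value. To see this, apply
Lemma \ref{contr} $(ii)$ with the norm $|\cdot|$ on two such factors,
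chosen to include every $\a''$ that occurs. As $\mathcal R(\a',\a')$ is
self-adjoint,
$$
\<\mathcal R(\a,\a)\g,\g\>\geq\<\mathcal R(\a',\a')\a',\a'+2\e\>-C\,\Xi.
$$
The components of $\mathcal R(\a',\a')\a'$ are
$2\sum_bA_b'A_a'A_b'-A_a'T'-S(A_a')$. Hence
$R'\a'+\a'+\mathcal R(\a',\a')\a'=w$, and \eqref{step1} follows.
\vspace{1ex}

\noindent\emph{Step 2.} Let $y=n/(n+2)$. Let $L\a'$ and $V$ be the tensors
with components $L(A_a')$ and $\frac12(A_\Hv A_a'+A_a'A_\Hv)$. Since
$(1+y)(1-\k_n)=1$ and $\frac{1+y}2+\frac yn=1$, we have
$$
w=(1+y)\big(n(\k-\k_n)\a'+L\a'-nV\big)+yY.
$$
Here $\<V,\a'\>=t$ and $|V|\leq2nH$. Also
$|L\a'|^2\leq2n\<L\a',\a'\>$ by Lemma \ref{trunc}. Using Lemma
\ref{itohrem} for the last inequality, we obtain
\begin{gather*}
\<\a',\a'+2\e\>\geq\tfrac12|\a'|^2-2|\e|^2,\qquad
\<L\a',\a'+2\e\>\geq-2n|\e|^2,\\
\<Y,\a'+2\e\>\geq\tfrac12\mathcal I-16n|\e|^2.
\end{gather*}
Therefore
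\begin{equation}\label{step2}
\<w,\a'+2\e\>+nt\geq\frac n2(\k-\k_n)|\a'|^2
+y\Big(\frac{\mathcal I}2-nt\Big)-C\,\Xi.
\end{equation}

It remains to bound $t$. On one hand,
$$
n|t|\leq n\,|A_\Hv\Pi_0|\,|T'|\leq Cn^3H.
$$
On the other hand, $\tr(A_\Hv\Pi_0)=nH^2-\sigma$ has absolute value at
most $nH^2$, and $\tr T'\leq2n^2$. So Lemma \ref{itohrem} gives
$$
n|t|\leq n\,|A_\Hv\Pi_0|\,|(T')^\circ|+2n^3H^2
\leq\frac{\mathcal I}2+Cn^4H^2.
$$
Together these give $n|t|\leq\mathcal I/2+Cn^3\psi$. The lemma now
follows from \eqref{step1} and \eqref{step2}.\qed

\subsection{Regularization of the Gauss map}

Put $\eta^2=\int_MH^2d\mu$.

\begin{lemma}\label{reg}
There is a bilinear form $\g\colon TM\times TM\to N_fM$ of class
$W^{1,2}$ such that $\e=\g-\a'$ satisfies $\|\e\|_*\leq27\sqrt n$
everywhere, and
$$
\int_M|\e|^2d\mu\leq Cn^2\eta^2,\qquad
\int_M\big(|\n\g|^2+\<W\g,\g\>\big)d\mu\leq Cn^3\eta^2.
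$$
\end{lemma}
\proof
Regard $f$ as a map into $\R^N$, $N=n+m+1$. Let $P$ and $\Pi$ be the
orthogonal projections of $\R^N$ onto the tangent space of $M^n$ and onto
its normal space in the sphere. Tangent endomorphisms are extended by zero
to $\R^N$. Subscripts on matrix-valued functions denote covariant
derivatives.

The symmetric matrix $P_i$ interchanges the tangent space and its
orthogonal complement, and $P_iX=\a(e_i,X)-\<e_i,X\>f$ for tangent $X$.
Let $P_i'$ be the matrix defined in the same way with $\a'$ in place of
$\a$, and let $P_i''=P_i-P_i'$. By Lemma \ref{trunc},
\begin{equation}\label{split}
\|P'\|_*\leq3\sqrt n,\qquad|P''|\leq4nH.
\end{equation}
Differentiate once more, and use the Codazzi equation and
$\n_i^\perp\Hv=\partial_i\Hv+A_\Hv e_i$. This gives the formula of Ruh and
Vilms \cite{RV} in the form
\begin{equation}\label{rv}
\Delta P=2(I-2P)\sum_iP_i^2+2nA_\Hv
+n\sum_i(\partial_i\Hv\otimes e_i+e_i\otimes\partial_i\Hv).
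\end{equation}

\noindent\emph{Step 1: construction.} The matrix
$G=2(I-2P)\sum_iP_i'^2$ is symmetric, commutes with $P$, and satisfies
$\|G\|\leq18n$. Define
$$
\Phi=\Big(I-\frac1n\Delta\Big)^{-1}\Big(P-\frac Gn\Big)
=\int_0^\infty ne^{-ns}e^{s\Delta}\Big(P-\frac Gn\Big)ds,
\qquad E=P-\Phi.
$$
These symmetric matrix-valued functions belong to $W^{2,q}$ for all
$q<\infty$. They satisfy $\|\Phi\|\leq19$, $\|E\|\leq20$ and
\begin{equation}\label{eqs}
\Delta\Phi=G-nE,\qquad nE-\Delta E=G-\Delta P.
\end{equation}
Apply \eqref{heat} to $(P-G/n)v$, where $v\in\R^N$ is a constant unit
vector. We obtain
$$
\Big(\sum_i|\Phi_iv|^2\Big)^{1/2}
\leq19\int_0^\infty\frac{ne^{-ns}}{\sqrt{2s}}\,ds\leq24\sqrt n.
$$
Consequently, the family $J_i=\Phi_i-P_i'=P_i''-E_i$ satisfies
$\|J\|_*\leq27\sqrt n$. We set
$$
\g_i=\Pi\Phi_iP.
$$
Then $\e_i=\Pi J_iP$, so $\|\e\|_*\leq27\sqrt n$ and $|\e|\leq|J|$.
\vspace{1ex}

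\noindent\emph{Step 2: the size of $E$.} Let
$\mathcal E^2=\int_M(|\n E|^2+n|E|^2)d\mu$. By \eqref{eqs},
$\mathcal E^2=\int_M\<G-\Delta P,E\>d\mu$. By \eqref{rv},
$$
\Delta P-G=Z_1+Z_2
+n\sum_i(\partial_i\Hv\otimes e_i+e_i\otimes\partial_i\Hv),
$$
where
\begin{align*}
Z_1&=2(I-2P)\sum_i(P_i'P_i''+P_i''P_i')+2nA_\Hv\Pi_0,\\
Z_2&=2(I-2P)\sum_iP_i''^2+2nA_\Hv(I-\Pi_0).
\end{align*}
Lemmas \ref{contr} and \ref{trunc} and \eqref{split} give
$|Z_1|\leq Cn^{3/2}H$ and $\|Z_2\|_1\leq Cn^2H^2$. Since $\|E\|\leq20$,
these two terms contribute at most $Cn\eta\,\mathcal E+Cn^2\eta^2$.

For the last term, let $\theta$ be the $\R^N$-valued one-form
$\theta(X)=EX$. Then
$$
\int_M\sum_i\<\partial_i\Hv,Ee_i\>d\mu=-\int_M\<\Hv,\dv\theta\>d\mu.
$$
Bochner's formula for one-forms gives
$$
\int_M|\dv\theta|^2d\mu\leq
\int_M\big(|\n\theta|^2+\Ric(\theta,\theta)\big)d\mu.
$$
We have $(\n_i\theta)(e_j)=E_ie_j+EP_ie_j$, so \eqref{split} yields
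$|\n\theta|\leq|\n E|+3\sqrt n|E|+CnH$. By \eqref{ricup},
$\Ric(\theta,\theta)\leq2n|E|^2+Cn^2H^2$. The last term therefore
contributes at most $Cn\eta(\mathcal E+n\eta)$. Altogether
$\mathcal E^2\leq Cn\eta\,\mathcal E+Cn^2\eta^2$, and hence
\begin{equation}\label{small}
\int_M\big(n|E|^2+|J|^2\big)d\mu\leq Cn^2\eta^2.
\end{equation}
In particular, $\int_M|\e|^2d\mu\leq Cn^2\eta^2$.
\vspace{1ex}

\noindent\emph{Step 3: the derivatives of $\g$.} For an $\R^N$-valued
function $u$ we have $\n_k^\perp(\Pi u)=\Pi(\partial_ku-P_ku)$. Take
$u=\Phi_ie_j$ in a frame that is parallel at the point considered, so that
$\partial_ke_j=P_ke_j$. We get
$$
\n_k\g_i=\Pi\big(\Phi_{ki}+[\Phi_i,P_k]\big)P
=\Pi\big(\Phi_{ki}+[J_i,P_k]\big)P.
$$
The second equality holds because $[P_i',P_k]$ preserves the tangent
space. The Hessian $\Phi_{ki}$ is symmetric in $k$ and $i$, and
$\Pi(\Delta\Phi)P=-n\Pi EP$ by \eqref{eqs}. Write $P_k=P_k'+P_k''$ in the
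commutator. By Lemma \ref{contr} $(i)$, the integrand on the right side of
\eqref{weitz} is then at most
$$
C\big(n^2|E|^2+\|P'\|_*^2|J|^2+\|J\|_*^2|P''|^2\big)
\leq Cn\big(n|E|^2+|J|^2+n^2H^2\big).
$$
The lemma follows from \eqref{weitz} and \eqref{small}.\qed
\vspace{1ex}

\noindent\emph{Proof of Proposition \ref{main}.}
Let $\g$ be given by Lemma \ref{reg}. By Lemma \ref{point} and
$H^2\leq\psi$,
\begin{equation}\label{both}
\int_M\Big(|\n\g|^2+\frac n2(\k-\k_n)|\a'|^2\Big)d\mu
\leq Cn^3\int_M\psi\,d\mu.
\end{equation}
Since $|\a|^2=|\a'|^2+|\a''|^2$ and $|\a''|^2\leq8n^2\psi$, this gives
$$
\int_M(\k-\k_n)\rho^2d\mu\leq C\int_M\psi\,d\mu.
$$
By the Lichnerowicz estimate, the first positive eigenvalue of the
Laplacian is at least $n\k_n\geq n/3$. By \eqref{both}, the variance of the
function $|\g|$ is therefore at most $Cn^2\int_M\psi\,d\mu$. The functions
$|\a|$ and $|\g|$ differ by at most $|\a''|+|\e|$, whose squared $L^2$ norm
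is at most $Cn^2\eta^2$. So the variance of $|\a|=n\rho$ satisfies the same
bound.\qed

\section{Proof of Theorem \ref{thm1}}

Let $C_1$ be the constant of Proposition \ref{main}, and take
$\Lambda=150C_1+26$. After scaling, $c=1$. We keep the notation of the
previous section and put $\Psi=\int_M\psi\,d\mu$. Both forms of the
hypothesis imply that
$$
\Km\geq\k_n\quad\text{and}\quad\int_M(\Km-\k_n)\,d\mu\geq\Lambda\Psi.
$$

\noindent\emph{Case I.} Suppose that $\Psi=0$, so that $f$ is minimal.
Apply Theorem \ref{itoh} to the universal cover of $M^n$, which is compact
by the Bonnet--Myers theorem. The lift of $f$ is the inclusion of a great
sphere or the Veronese immersion of a round sphere. The first is injective,
and the second identifies only antipodal points. Hence $M^n$ is a sphere,
or $(ii)$ holds.
\vspace{1ex}

\noindent\emph{Case II.} Suppose that $\Psi>0$. From
$\Km\leq1+H^2\leq1+\psi$ we get $\k\geq\Km-\psi$. Hence
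\begin{equation}\label{gap}
1\geq\int_M(\k-\k_n)\,d\mu\geq(\Lambda-1)\Psi.
\end{equation}
Since $0\leq\k-\k_n\leq1$, at every point we have
$$
(\rho-\bar\rho)^2+(\k-\k_n)\rho^2\geq\frac12(\k-\k_n)\bar\rho^2.
$$
Proposition \ref{main} and \eqref{gap} now give
$$
\bar\rho^2\leq\frac{2C_1}{\Lambda-1},\qquad
\int_M(\rho-\bar\rho)^2d\mu\leq\frac{C_1}{\Lambda-1},\qquad
\int_MH^2d\mu\leq\frac1{\Lambda-1}.
$$
By \eqref{omega},
$$
\omega^2\leq1+\int_M(2\rho^2+H^2)\,d\mu
\leq1+\frac{6C_1+1}{\Lambda-1}=\frac{26}{25}.
$$
Proposition \ref{diam} yields
$$
\diam M\geq\arccos\Big(-\frac{12}{13}\Big)>2.74>\frac{\sqrt3\,\pi}2.
$$
As $\Km\geq\k_n\geq1/3$, Theorem \ref{gs} shows that $M^n$ is homeomorphic
to $\Sf^n$.\qed

\subsection{Examples}

Let $\Sf^n$ be the unit sphere, with position vector $x$. Let $\varphi$ be
its Veronese isometric immersion into a Euclidean space, for which
$|\varphi|^2=\k_n$ and $\Delta\varphi=-2(n+1)\varphi$. For $0\leq t\leq1$,
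the map
$$
f_t=\big(\sqrt{1-t}\,x,\ \sqrt t\,\varphi\big)
$$
is an isometric immersion of $\Sf^n$ into a sphere of curvature $c$, where
$$
\frac1c=1-t+t\k_n,\qquad c+H^2=1-t+\frac t{\k_n},\qquad
\frac{H^2}c=t(1-t)\frac{(1-\k_n)^2}{\k_n}.
$$
For $t\leq1/2$ we have $c\leq3/2$ and $t/4\leq H^2/c\leq4t/3$. Hence there
is an absolute constant $t_0>0$ such that $f_t$ satisfies \eqref{*}
strictly for all $n$ and all $t\leq t_0$. So do all immersions sufficiently
close to $f_t$ in the $C^2$ topology. For fixed $t\in(0,t_0]$ and large $n$,
these submanifolds satisfy neither \eqref{V} nor the condition
$\Ric\geq(n-2)(c+H^2)$ of \cite{DV}.

The immersion $f_t$ satisfies \eqref{conj} for every $t<1$, and tends to
the Veronese immersion as $t\to1$. Thus \eqref{conj} does not make
$|\a|/n$ small, and a proof of the full conjecture needs a further idea.

Finally, we explain why the criterion of Lawson and Simons \cite{LS}
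cannot give Theorem \ref{thm1}. Take $c=1$, and consider the symmetric
bilinear form whose nonzero values on an orthonormal basis are
$$
\a(e_1,e_1)=2\sqrt n\,\xi_1,\qquad\a(e_j,e_j)=\frac{\xi_1}{\sqrt n},\qquad
\a(e_1,e_j)=\sqrt2\,\xi_j,\qquad2\leq j\leq n.
$$
The Gauss equation gives a diagonal curvature operator with $\Km=1$, and
$H\leq3/\sqrt n$. So \eqref{*} holds for large $n$. However,
$$
\sum_{j=2}^n\big(2|\a(e_1,e_j)|^2-\<\a(e_1,e_1),\a(e_j,e_j)\>\big)=2(n-1),
$$
whereas the criterion for one-dimensional currents requires this sum to be
less than $n-1$.

\begin{thebibliography}{99}

\bibitem{BGL} D. Bakry, I. Gentil and M. Ledoux,
\emph{Analysis and geometry of Markov diffusion operators},
Springer, Cham, 2014.

\bibitem{DV} M. Dajczer and Th. Vlachos,
\emph{Ricci pinched compact submanifolds in space forms},
J. Math. Soc. Japan (2025).

\bibitem{DLT} C. De Lellis and P. M. Topping,
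\emph{Almost-Schur lemma},
Calc. Var. Partial Differential Equations \textbf{43} (2012), 347--354.

\bibitem{GS} K. Grove and K. Shiohama,
\emph{A generalized sphere theorem},
Ann. of Math. \textbf{106} (1977), 201--211.

\bibitem{GX1} J. R. Gu and H. W. Xu,
\emph{On Yau rigidity theorem for minimal submanifolds in spheres},
Math. Res. Lett. \textbf{19} (2012), 511--523; arXiv:1102.5732.

\bibitem{GX2} J. R. Gu and H. W. Xu,
\emph{The sphere theorems for manifolds with positive scalar curvature},
J. Differential Geom. \textbf{92} (2012), 507--545.

\bibitem{GX3} J. R. Gu and H. W. Xu,
\emph{A sharp differentiable pinching theorem for submanifolds in space
forms}, Proc. Amer. Math. Soc. \textbf{144} (2016), 337--346.

\bibitem{I1} T. Itoh, \emph{On Veronese manifolds},
J. Math. Soc. Japan \textbf{27} (1975), 497--506.

\bibitem{I2} T. Itoh,
\emph{Addendum to my paper ``On Veronese manifolds''},
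J. Math. Soc. Japan \textbf{30} (1978), 73--74.

\bibitem{LS} H. B. Lawson and J. Simons,
\emph{On stable currents and their application to global problems in real
and complex geometry}, Ann. of Math. \textbf{98} (1973), 427--450.

\bibitem{LMP} X. Li, E. Matinpour and P. Petersen,
\emph{Yau's pinching problem and vanishing of Betti numbers},
arXiv:2611.27950.

\bibitem{Me} R. A. E. Mendes,
\emph{Diameter and focal radius of submanifolds}, arXiv:2504.13270.

\bibitem{P} A. Petrunin, \emph{Gromov's tori are optimal},
Geom. Funct. Anal. \textbf{34} (2024), 202--208.

\bibitem{RV} E. A. Ruh and J. Vilms,
\emph{The tension field of the Gauss map},
Trans. Amer. Math. Soc. \textbf{149} (1970), 569--573.

\bibitem{Si} J. Simons,
\emph{Minimal varieties in Riemannian manifolds},
Ann. of Math. \textbf{88} (1968), 62--105.

\bibitem{V} Th. Vlachos,
\emph{Topological and geometric rigidity of nonnegatively curved
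submanifolds}, arXiv:2502.09630.

\bibitem{XG} H. W. Xu and J. R. Gu,
\emph{Geometric, topological and differentiable rigidity of submanifolds
in space forms}, Geom. Funct. Anal. \textbf{23} (2013), 1684--1703.

\bibitem{Y} S. T. Yau,
\emph{Submanifolds with constant mean curvature I, II},
Amer. J. Math. \textbf{96} (1974), 346--366; \textbf{97} (1975), 76--100.

\end{thebibliography}

\end{document}
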